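\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand\A{{\mathbf A}}
\newcommand\F{{\mathbf F}}
\newcommand\G{{\mathbf G}}
\newcommand\Z{{\mathbf Z}}
\newcommand\Q{{\mathbf Q}}
\newcommand\calS{{\mathsf S}}
\newcommand\calA{{\mathcal A}}
\newcommand\ring{{\mathsf R}}
\newcommand\Mot{\mathsf{Mot}}
\newcommand\Graphs{\mathsf{Graphs}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\rk{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minors, motives and the Belkale--Brosnan theorem]
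{Minors, motives and the theorem of Belkale and Brosnan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_G$ be the complement of the hypersurface defined by the
Kirchhoff polynomial of a graph $G$, and let $q$ be the class of the
affine line.  Belkale and Brosnan proved that the $Y_G$ span the
Grothendieck ring of schemes over $\Z$ once every $q^n-q$ is inverted.
We give a short proof of their theorem.  It rests on one identity,
which compares two ways of adding a pair of vertices to a graph, and
it uses neither matroids nor Mn\"ev's universality theorem.  The proof
inverts only $q$ and $q-1$, and both of these must be inverted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kontsevich's Conjecture}
A finite graph $G$, possibly with loops and multiple edges, has a
Kirchhoff polynomial
\[
P_G=\sum_T\prod_{e\notin T}x_e .
\]
The variables are indexed by the edge set $E=E(G)$, and there is one
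term for each spanning tree $T$.  In particular a disconnected graph
has $P_G=0$.  Write $Y_G$ for the open subscheme of $\A^E_{\Z}$ on
which $P_G$ is invertible.  The role of $P_G$ in Feynman integrals led
Kontsevich, in 1997, to the following prediction.

\begin{conjecture}[Kontsevich]\label{conjK}
For each $G$, the number of points of $Y_G$ over a finite field is a
polynomial in the order of the field.
\end{conjecture}

Stanley \cite{stanley} and Stembridge \cite{stembridge} confirmed many
cases.  Belkale and Brosnan \cite{bb} then refuted the conjecture, by
showing that the point count of any scheme can be recovered from those
of the $Y_G$.  Explicit counterexamples came later
\cite{doryn,schnetz,brownschnetz}, but the argument of \cite{bb} is
the only earlier proof of the general theorem that we know.  Our aim
is to give a simpler one.

\subsection{Motives and the Main Theorem}
All schemes will be of finite type over $\Z$, and locally closed
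subsets carry their reduced structure.  Let $\Mot^+$ be the
Grothendieck ring of such schemes.  It is generated by isomorphism
classes $[X]$, with relations $[X]=[U]+[X-U]$ for $U$ open in $X$ and
with product $[X][X']=[X\times X']$.  Put $q=[\A^1]$.

Denote by $\calS\subset\Z[q]$ the saturation of the multiplicative
system generated by the $q^n-q$ with $n>1$.  Put
$\ring=\calS^{-1}\Z[q]$ and $\Mot=\calS^{-1}\Mot^+$, and let
$\Graphs\subset\Mot$ be the $\ring$-span of the $[Y_G]$.

\begin{theorem}[Belkale--Brosnan]\label{th:A}
$\Graphs=\Mot$.
\end{theorem}

Counting points over finite fields respects the relations of $\Mot^+$.
Hence Theorem~\ref{th:A} includes the version in which $[X]$ stands
for the function $q\mapsto\#X(\F_q)$.  If Conjecture~\ref{conjK} held,
all these functions would therefore be rational.  This fails for
$X=\Spec\F_2$, which has one point when $q$ is even and none when $q$
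is odd.

\subsection{Stanley's Symmetric Matrices}
Let $\Sym_n$ be the affine space of symmetric $n\times n$ matrices.
For a simple graph $G$ with vertices $1,\dots,n$, let $\Sym_G$ be the
subspace on which $M_{ij}=0$ for all distinct nonadjacent $i$ and $j$.
Let $Z^o_G$ be the scheme of invertible matrices in $\Sym_G$.  By an
argument of Stanley, reproduced in Proposition~\ref{pr:stanley}, each
$[Z^o_G]$ is an integral combination of classes $[Y_H]$.

Now set
\[
\Lambda=\Z\bigl[q,\,q^{-1},\,(q-1)^{-1}\bigr]\subset\ring,
\qquad
\Mot_\Lambda=\Lambda\otimes_{\Z[q]}\Mot^+ ,
\]
and let $\Graphs_\Lambda\subset\Mot_\Lambda$ be the $\Lambda$-span of
the $[Z^o_G]$.  We will obtain Theorem~\ref{th:A} from the following
sharper statement, which is proved in \cite{bb} with $\ring$ in place
of $\Lambda$.

\begin{theorem}\label{th:B}
$\Graphs_\Lambda=\Mot_\Lambda$.
\end{theorem}

\subsection{Overview}
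The proof in \cite{bb} introduces a three-parameter family of
incidence schemes and establishes several reduction formulae among
them.  It then solves triangular and Vandermonde systems to reach the
representation spaces of matroids, and ends with Mn\"ev's universality
theorem \cite{mnev}.

We stay with invertible symmetric matrices throughout, and proceed in
two steps.  In Section~\ref{sec:reduction} we add two vertices to $G$,
once with an edge between them and once without.  A weighted
difference of the two resulting classes counts each $M\in Z^o_G$ with
weight $q^{-r}$, where $r$ is the rank of a submatrix of $M$ in any
position we like.  The operation can be repeated, and this lets us
prescribe the vanishing of minors.  In Section~\ref{sec:minors} we
write an arbitrary system of equations in terms of minors.  A
$2\times2$ minor says that two entries agree, and a $3\times3$ minor
says that $ab+c=d$.

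Beyond linear algebra, the only theorem used is the Matrix-Tree
theorem.  Section~\ref{sec:denominators}, which is not part of the
proof, shows that no smaller localization than $\Lambda$ will do.

\subsection{Sources of the Argument}
Proposition~\ref{pr:stanley} and its proof are Stanley's
\cite[\S\S2--3]{stanley}, and they are also the starting point of
\cite{bb}.  Symmetric matrices were counted by bordering in
MacWilliams \cite{macwilliams} and in \cite[Theorem~5.1]{stanley}, and
the elimination of variables that occur linearly is a basic tool of
\cite{stembridge}.  The idea of adjoining vertices in order to insert
a power of $q$ that records a rank is due to Belkale and Brosnan
\cite[\S10]{bb}, who apply it to the span of a set of vectors in their
incidence schemes.  What we believe to be new is
Theorem~\ref{th:reduction}, which produces such a weight directly on
$Z^o_G$ and for an arbitrary submatrix.

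Splitting equations into elementary ones is the usual first step
toward a universality theorem \cite{mnev,shor}.  Among the encodings
we know, the closest to that of Section~\ref{sec:minors} is Shitov's
encoding by matrix completions of rank three \cite[\S4]{shitov}.  The
device of placing a square matrix in an off-diagonal block of a
symmetric one appears in \cite[\S6]{stanley}.

\section{Preliminary Results}\label{sec:prelim}

In this section we fix a notation for weighted counts and recall the
passage from $Z^o_G$ to Kirchhoff polynomials.

\subsection{Weighted Counts}\label{ss:counts}
By \emph{cutting a scheme into pieces} we mean partitioning it into
finitely many locally closed subsets.  The class of the scheme is then
the sum of the classes of the pieces.  A function $\phi$ from the
points of a scheme $Z$ to $\Lambda$ is \emph{constructible} if $Z$ can
be cut into pieces $W_j$ on which $\phi$ takes constant values $c_j$.
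In that case we put
\[
\int_Z\phi=\sum_j c_j[W_j]\in\Mot_\Lambda .
\]
Passing to common refinements shows that this is well defined and
$\Lambda$-linear in $\phi$.

Suppose that a matrix of regular functions on a reduced scheme $W$ has
$m$ columns and has rank $r$ at every point.  Cut $W$ into pieces on
each of which some fixed $r\times r$ minor is invertible.  On such a
piece, Cramer's rule gives a basis of the kernel consisting of $m-r$
vectors of regular functions.  In particular, the total space of the
kernel has class $q^{m-r}[W]$.

A reader who wants only point counts may take $\int_Z$ to be a sum
over $Z(\F_q)$ and disregard all cutting into pieces.

\subsection{The Matrix-Tree Theorem}
For a graph $H$, put $Q_H=\sum_T\prod_{e\in T}x_e$, with $T$ again
ranging over spanning trees.  We use the following classical result;
see \cite[Theorem~3.1]{stanley} and \cite[\S5.6]{ec2}.

\begin{theorem}[Matrix-Tree]
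Let $H$ be a simple graph with vertices $0,\dots,n$.  Write
$x_{ij}=x_{ji}$ for the variable of the edge $\{i,j\}$, or for $0$ if
there is no such edge.  Then $Q_H=\det(L_{ij})_{1\le i,j\le n}$, where
$L_{ij}=-x_{ij}$ for $i\ne j$ and $L_{ii}=\sum_{k=0}^n x_{ik}$.
\end{theorem}

\begin{proposition}[Stanley]\label{pr:stanley}
For each simple graph $G$, the class $[Z^o_G]$ lies in the subgroup of
$\Mot^+$ generated by the $[Y_H]$.
\end{proposition}

\begin{proof}
Form $G^*$ by joining a new vertex $0$ to all vertices of $G$.  The
map $x\mapsto L$ is an isomorphism $\A^{E(G^*)}\to\Sym_G$, with
inverse given by $x_{ij}=-L_{ij}$ and $x_{0i}=\sum_jL_{ij}$.  Thus
$Z^o_G$ is isomorphic to the locus $Q_{G^*}\ne0$.

Cut this locus according to the set of nonzero coordinates.  The
pieces are indexed by the spanning subgraphs $H$ of $G^*$, the piece
for $H$ being the locus $Q_H\ne0$ in the torus $\G_m^{E(H)}$.  Since
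$Q_H(x)=P_H(1/x)\prod_e x_e$, inverting the coordinates identifies
this piece with $Y_H\cap\G_m^{E(H)}$.

Setting $x_e=0$ for all $e$ in a subset $F\subset E(H)$ leaves those
terms of $P_H$ whose trees contain $F$.  The result is $0$ if $F$
contains a cycle.  Otherwise it is $P_{H/F}$, where $H/F$ is obtained
by contracting the edges of $F$.  Inclusion-exclusion now gives
\[
[Z^o_G]=\sum_H\ \sum_{\substack{F\subset E(H)\\ F\text{ acyclic}}}
(-1)^{\#F}\,[Y_{H/F}]. \qedhere
\]
\end{proof}

\section{A Reduction Formula}\label{sec:reduction}

In this section we prove the identity on which the paper depends, and
use it to impose conditions on minors.

\subsection{Adding Two Vertices}
Let $G$ be a simple graph on $V=\{1,\dots,n\}$, and let $A$ and $B$ be
any subsets of $V$.  For $M\in\Sym_n$, write $M_{A,B}$ for the
submatrix with rows in $A$ and columns in $B$.  Define a constructible
function on $\Sym_n$ by
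\[
\rho_{A,B}(M)=q^{-\rk M_{A,B}} .
\]

Let $G_0$ be the graph obtained from $G$ by adding a vertex $n+1$
joined to the vertices of $V-B$, and a vertex $n+2$ joined to the
vertices of $V-A$.  Let $G_1$ be $G_0$ together with an edge between
the two new vertices.  The points of $\Sym_{G_1}$ are the matrices
\[
\widetilde M=
\begin{pmatrix} M&u&w\\ u^\top&x&t\\ w^\top&t&y\end{pmatrix}
\]
in which $M\in\Sym_G$, $u_i=0$ for $i\in B$, and $w_i=0$ for $i\in A$.
The subspace $\Sym_{G_0}$ is given by $t=0$.  We regard any function
of $M$ as a function of $\widetilde M$ as well.

\begin{theorem}\label{th:reduction}
For every constructible function $\phi$ on $\Sym_G$,
\begin{equation}\label{eq:reduction}
\int_{Z^o_{G_1}}\phi\;-\;q\int_{Z^o_{G_0}}\phi
\;=\;(q-1)\,q^{n+1}\int_{Z^o_G}\rho_{A,B}\,\phi .
\end{equation}
\end{theorem}

\begin{proof}
By linearity we may take $\phi$ to be the indicator function of a
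locally closed set $W$ on which $M$ and $M_{A,B}$ have constant rank.
Let $r$ be the rank of $M_{A,B}$.  Let $P$ be the scheme of triples
$(M,u,w)$ as above with $M\in W$, and let $Z_i$ be the part of
$Z^o_{G_i}$ lying over $P$.  The left side of \eqref{eq:reduction} is
$\delta=[Z_1]-q[Z_0]$.

\emph{Suppose first that $M$ is singular on $W$.}  We must show that
$\delta=0$.  Using \S\ref{ss:counts}, cut $P$ into pieces on each of
which there is a nowhere vanishing regular vector $k$ with $Mk=0$.
Cut further, so that each of $k^\top u$ and $k^\top w$ is either zero
or invertible.  Over a piece where both are zero, $\widetilde M$ kills
$(k,0,0)$, so $Z_0$ and $Z_1$ are empty.

Consider a piece where $k^\top u$ is invertible.  View $\widetilde M$
as a bilinear form, and add $\lambda\,(k,0,0)$ to the last basis
vector.  This preserves the determinant, and its only effect on the
entries is
\[
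t\mapsto t+\lambda\,k^\top u,\qquad y\mapsto y+2\lambda\,k^\top w .
\]
It therefore defines an isomorphism $Z_0\times\A^1\to Z_1$ over the
piece, with $\lambda$ recovered as $t/k^\top u$.  If instead
$k^\top w$ is invertible, we exchange the roles of the last two basis
vectors.  So no piece contributes to $\delta$.

\emph{Suppose now that $M$ is invertible on $W$.}  Put $z=M^{-1}w$ and
$s=u^\top z$, and use $x'=x-u^\top M^{-1}u$ and $y'=y-w^\top M^{-1}w$
as coordinates in place of $x$ and $y$.  Taking the Schur complement
of $M$ gives
\[
\det\widetilde M=\bigl(x'y'-(t-s)^2\bigr)\det M .
\]
Where $x'\ne0$, invertibility excludes exactly one value of $y'$.  The
corresponding parts of $Z_1$ and $Z_0$ are thus
$P\times\A^1\times\G_m^2$ and $P\times\G_m^2$, and they cancel in
$\delta$.  Where $x'=0$, the coordinate $y'$ is free and invertibility
means that $t\ne s$.  Hence
\begin{equation}\label{eq:delta}
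\delta=q\bigl((q-1)[P]-q\,[P_{s\ne0}]\bigr).
\end{equation}

For fixed $(M,w)$, the function $s$ is a linear form in the $n-\#B$
free coordinates of $u$.  Let $K$ be the locus of pairs $(M,w)$ for
which this form is zero.  Cut the complement of $K$ into pieces on
each of which some coefficient of the form is invertible.  Over such a
piece $s$ can replace one of the coordinates of $u$, so the two terms
of \eqref{eq:delta} cancel.  Over $K$ the second term is absent.
Therefore
\[
\delta=q(q-1)\,q^{\,n-\#B}\,[K].
\]
Finally, the substitution $w=Mz$ identifies $K$ with the scheme of
pairs $(M,z)$ such that $M\in W$, $z_i=0$ for $i\notin B$, and
$(Mz)_i=0$ for $i\in A$.  This is the total space of the kernel of
$M_{A,B}$.  So $[K]=q^{\#B-r}[W]$ and $\delta=(q-1)q^{n+1-r}[W]$,
which is the right side of \eqref{eq:reduction}.
\end{proof}

\begin{example}
Let $G$ be a single edge and let $A=B=\{1\}$.  Then $G_0$ is a star
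with three edges, and $G_1$ is a triangle with a pendant edge.  Direct
counts give
\[
[Z^o_{G_0}]=q^3(q-1)^3(q+2),\qquad
[Z^o_{G_1}]=q^3(q-1)^2(q^3+q^2-1),
\]
and $\int_{Z^o_G}\rho_{A,B}=(q-1)(2q-1)$.  With $\phi=1$, both sides
of \eqref{eq:reduction} equal $q^3(q-1)^2(2q-1)$.  Here the weight
tests whether a diagonal entry vanishes.  Conditions of this kind were
the obstacle to turning the examples of \cite[\S6]{stanley} into
counterexamples to Conjecture~\ref{conjK}.
\end{example}

\subsection{Conditions on Minors}
Let $\calA_n$ be the $\Lambda$-algebra of functions on $\Sym_n$
generated by all the $\rho_{A,B}$.

\begin{corollary}\label{co:algebra}
If $G$ is a simple graph on $\{1,\dots,n\}$ and $\phi\in\calA_n$, then
$\int_{Z^o_G}\phi\in\Graphs_\Lambda$.
\end{corollary}

\begin{proof}
It is enough to treat products of $j$ generators.  We use induction on
$j$, for all $n$ and $G$ at once.  For $j=0$ the integral is
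$[Z^o_G]$.  A product $\phi$ of $j$ generators of $\calA_n$, viewed as
a function of $\widetilde M$, is a product of $j$ generators of
$\calA_{n+2}$.  So the left side of \eqref{eq:reduction} lies in
$\Graphs_\Lambda$ by induction.  As $(q-1)q^{n+1}$ is a unit of
$\Lambda$, the claim follows for $\rho_{A,B}\,\phi$.
\end{proof}

\begin{definition}
A locally closed subset of $\Sym_n$ is \emph{detectable} if its
indicator function belongs to $\calA_n$.  For instance, $\Sym_n$
itself is detectable.
\end{definition}

\begin{corollary}\label{co:minors}
Let $W\subset\Sym_n$ be detectable.
\begin{enumerate}
\item[(a)] If all matrices in $W$ are invertible, then
$[W]\in\Graphs_\Lambda$.
\item[(b)] Suppose that $\#A=\#B=\ell$ and that
$\rk M_{A,B}\ge\ell-1$ throughout $W$.  Then the subsets of $W$
defined by $\det M_{A,B}=0$ and by $\det M_{A,B}\ne0$ are detectable.
\end{enumerate}
\end{corollary}

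\begin{proof}
For (a), apply Corollary~\ref{co:algebra} to the complete graph and
the indicator function $1_W$.  For (b), put
$\chi=(q^\ell\rho_{A,B}-1)/(q-1)\in\calA_n$.  On $W$, this function is
$1$ where the minor vanishes and $0$ elsewhere.  The two indicator
functions are thus $\chi\,1_W$ and $(1-\chi)\,1_W$.
\end{proof}

The rank hypothesis in (b) always holds when $\ell=1$.  So we may
require any single entry to be zero, or to be nonzero.

\section{Representation of Schemes by Minors}\label{sec:minors}

In this section we show that every affine scheme is, up to a torus
factor, a detectable set of invertible matrices.  Theorems~\ref{th:A}
and~\ref{th:B} follow at once.

\begin{lemma}\label{le:equations}
Every affine scheme $X$ is isomorphic to a closed subscheme of some
$\Spec\Z[x_1,\dots,x_m]$ defined by finitely many equations
\[
ab+c=d,\qquad a,b,c,d\in\Sigma=\{0,1,x_1,\dots,x_m\}.
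\]
\end{lemma}

\begin{proof}
Write each equation of $X$ as $f=g$, where $f$ and $g$ have
nonnegative coefficients.  Both sides can be built from $0$, $1$ and
the variables by additions and multiplications.  Name the result of
each operation by a new variable $d$, subject to $a\cdot1+c=d$ or to
$ab+0=d$.  This does not change the coordinate ring.  The equation
$f=g$ then takes the form $0\cdot0+c=d$.
\end{proof}

\begin{theorem}\label{th:minors}
For every affine scheme $X$ there are integers $n$ and $e$, and a
detectable set $W\subset\Sym_n$ of invertible matrices, such that
$W\cong X_{\mathrm{red}}\times\G_m^{e}$.
\end{theorem}

\begin{proof}
Present $X$ as in Lemma~\ref{le:equations}.  We build a table $\Theta$
of symbols from $\Sigma$, with four columns.  It begins with one row
$(1,\sigma,\sigma,\sigma)$ for each $\sigma\in\Sigma$, the row
$(1,1,1,1)$ coming first.  Below these, each equation $ab+c=d$
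contributes three rows
\begin{equation}\label{eq:block}
\left(\begin{array}{c|ccc}
1&1&0&a\\ 1&0&1&c\\ 1&b&1&d
\end{array}\right).
\end{equation}
We call the $3\times3$ part to the right of the bar the \emph{block}
of the equation.  Its determinant is $d-ab-c$, and its rank is at
least $2$ whatever values the variables take.  Let $h$ be the number
of rows of $\Theta$, and write $\Theta(\xi)$ for the value of $\Theta$
at $\xi\in\A^m$.

Put $n=2(h+4)$.  We define $W\subset\Sym_n$ by three successive sets
of conditions, using Corollary~\ref{co:minors}(b) at each stage.

\emph{Entries.}  We require that
\[
M=\begin{pmatrix}0&U\\ U^\top&0\end{pmatrix},\qquad
U=\begin{pmatrix}D&N\\ 0&D'\end{pmatrix},
\]
where $D$ and $D'$ are invertible diagonal matrices of sizes $h$ and
$4$.  This makes $M$ invertible.  Of the $h\times4$ matrix $N$ we
require that no entry of the first row or first column vanish, and
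that $N_{ij}=0$ wherever $\Theta$ has the symbol $0$.  All of these
conditions concern single entries of $M$, so they define a detectable
set.  On this set, rescale the rows and columns of $N$ to obtain the
matrix
\[
\overline N_{ij}=\frac{N_{11}N_{ij}}{N_{i1}N_{1j}},
\]
whose first row and column consist of ones.  Giving $N$ is the same as
giving $\overline N$ together with the $h+3$ nonzero entries of the
first row and column of $N$.

\emph{Minors of size two.}  Whenever two positions in a common row or
column carry the same symbol in $\Theta$, we require the entries of
$\overline N$ there to be equal.  Within the first row this is
automatic.  For positions $(i,j)$ and $(i,j')$ with $i>1$, it says
that
\[
\det\begin{pmatrix}N_{1j}&N_{1j'}\\ N_{ij}&N_{ij'}\end{pmatrix}=0 ,
\]
and this submatrix has rank at least $1$ because $N_{1j}\ne0$.  The
same applies to columns.  So the set remains detectable.

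These conditions hold exactly when $\overline N=\Theta(\xi)$ for some
$\xi\in\A^m$.  Indeed, they force the last three entries of the row
labeled $(1,\sigma,\sigma,\sigma)$ to have a common value.  This value
is $0$ for $\sigma=0$ and $1$ for $\sigma=1$, and for $\sigma=x_i$ it
defines $\xi_i$.  Every other occurrence of $\sigma$ outside the first
column shares a column with one of those three entries, and so has the
same value.  Conversely, each $\Theta(\xi)$ satisfies the conditions.

\emph{Minors of size three.}  Finally, for each equation we require
the minor of $N$ in the position of its block to vanish.  The
submatrix in question is a block of $\Theta(\xi)$ with its rows and
columns rescaled.  It therefore has rank at least $2$, so the
resulting set $W$ is detectable.  The minor is a unit times $d-ab-c$,
so these last conditions say precisely that $\xi\in X$.

Thus a point of $W$ is given by a point $\xi$ of $X$, the first row
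and column of $N$, and the diagonal entries of $D$ and $D'$.  The
correspondence is regular in both directions, and so
$W\cong X_{\mathrm{red}}\times\G_m^{2h+7}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:A} and~\ref{th:B}]
For $X$ affine, Theorem~\ref{th:minors} and
Corollary~\ref{co:minors}(a) give
$(q-1)^e[X]=[W]\in\Graphs_\Lambda$.  Hence $[X]\in\Graphs_\Lambda$.
Every scheme can be cut into affine pieces, so Theorem~\ref{th:B}
follows.  By Proposition~\ref{pr:stanley}, the $[Y_G]$ then span
$\Mot_\Lambda$ over $\Lambda$.  Extending scalars from $\Lambda$ to
$\ring$ gives Theorem~\ref{th:A}.
\end{proof}

\section{Denominators}\label{sec:denominators}

In this section we show that any multiplicative system in $\Z[q]$ that
can replace $\calS$ in Theorem~\ref{th:A} contains a multiple of
$q(q-1)$.  The need to invert $q$ was discovered by Aluffi and
Marcolli \cite{am}.  We use the Chevalley--Warning theorem
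\cite[Ch.~I, \S2]{serre}: if a polynomial over $\F_p$ has degree less
than its number of variables, then $p$ divides its number of zeros.

\begin{proposition}\label{pr:denominators}
Let $X=\Spec\Z[\sqrt{-1}]$ and $f\in\Z[q]$.  Suppose that there are
finitely many graphs $H_j$ and polynomials $a_j\in\Z[q]$ with
\[
f(p)\,\#X(\F_p)=\sum_j a_j(p)\,\#Y_{H_j}(\F_p)
\]
for all large primes $p$.  Then $q(q-1)$ divides $f$.
\end{proposition}

\begin{proof}
If $H$ is disconnected, is a tree, or has only one vertex, then
$\#Y_H(\F_p)$ is $0$, $p^{\#E}$ or $(p-1)^{\#E}$ respectively.  For
any other $H$, the polynomial $P_H$ is homogeneous of degree strictly
between $0$ and $\#E$.  Then $\#Y_H(\F_p)$ is divisible by $p-1$,
since $\F_p^\times$ acts freely by scaling, and by $p$, by the
Chevalley--Warning theorem.  So there is a $g\in\Z[q]$ such that
\[
f(p)\,\#X(\F_p)\equiv g(p)\pmod{p(p-1)}
\]
for all large $p$.

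Let $\epsilon$ be $0$ or $1$.  The integer
$f(\epsilon)\,\#X(\F_p)-g(\epsilon)$ is bounded as $p$ varies and is
divisible by $p-\epsilon$.  It therefore vanishes for large $p$.  But
$\#X(\F_p)$ is $2$ for $p\equiv1\pmod 4$ and $0$ for
$p\equiv3\pmod 4$, and both classes contain infinitely many primes.
Hence $f(\epsilon)=0$.
\end{proof}

\begin{remark}
Aluffi and Marcolli \cite{am} raise the possibility that the $[Y_G]$
span the Grothendieck ring of varieties over $\Q$ once $q$ alone is
inverted.  An identity in that ring gives an identity of point counts
for all large $p$, so Proposition~\ref{pr:denominators} rules this
out.  By Theorem~\ref{th:B}, it is enough to invert $q-1$ as well.  We
make no claim about the analogous question for projective graph
hypersurfaces.
\end{remark}

\end{document}
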